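\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Near pseudo-collars without handle theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault and Tinsley determined which 1-ended $n$-manifolds ($n\geq6$) with
compact boundary are nearly pseudo-collarable. We give a short proof of their
theorem, including its control over the fundamental groups at infinity. By
duality, the problem is to kill one locally finite homology group. We do so by
attaching abstract $2$- and $3$-cells, and then embed the result up to homotopy
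by general position. The proof uses no handle decompositions, intersection
numbers or Whitney trick, and dimension $6$ needs no separate treatment. The
same duality gives a brief proof that inward tame ends are almost perfectly
semistable.
\end{abstract}
\maketitle

\section{Introduction}

Siebenmann's thesis \cite{Si} decides when an end of a high-dimensional
manifold has a collar. No collar can exist if the fundamental group at infinity
fails to stabilize. Substitutes for that situation were developed by Guilbault
\cite{Gu} and by Guilbault and Tinsley \cite{GT1,GT2,GT4}. Here is the most
general of them.\medskip

\noindent A 1-ended manifold is \emph{nearly pseudo-collarable} if it has a
cofinal sequence $N_0\supset N_1\supset\cdots$ of clean neighborhoods of
infinity such that each $\pi_1(N_i)\to\pi_1(N_{i-1})$ is onto, and each
$\partial N_i\hookrightarrow N_i$ induces isomorphisms on $\pi_1$ and on
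homology with coefficients in $\Z[\pi_1(N_{i-1})]$.\medskip

\noindent The main theorem of \cite{GT4} characterizes these manifolds. Its
terminology is reviewed in \S\ref{sec:background}.

\begin{theorem}[Guilbault--Tinsley, simple version]\label{thm:simple}
Let $M^n$ be a 1-ended manifold with compact boundary, $n\geq6$. Then $M^n$ is
nearly pseudo-collarable if and only if it is absolutely inward tame and has
$\mathcal{SAP}$-semistable fundamental group at infinity.
\end{theorem}

The proof in \cite{GT4}, the only one we know of, is spread over three papers.
From \cite{Gu} it takes an inductive construction of highly connected
neighborhoods of infinity, together with specially arranged handle
decompositions of the regions between them. From \cite{GT3} it takes the
construction of algebraically dual spheres by surgery on surfaces, and the
technique of spherical alteration, in which $2$-handles and all spheres running
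over them are modified together. The $3$-handles must then be rebuilt, and a
$\pi$-$\pi$ argument is added when $n=6$.

We prove the complete version of the theorem (Theorem \ref{thm:main}) without
any of those results. Three observations take their place.

\begin{itemize}
\item The homological condition on $\partial N\hookrightarrow N$ says that the
locally finite homology of $N$ vanishes. Inward tameness says that locally
finite classes near infinity die in a larger neighborhood
(Lemma \ref{lem:tame}).

\item Killing locally finite homology is a problem about CW complexes. The
$\mathcal{SAP}$ condition and Hopf's exact sequence provide the attaching
spheres, and one correction of a map on $2$-cells makes them null-homotopic in
the manifold (Proposition \ref{prop:key}).

\item Every modification of a neighborhood of infinity that we need comes from
one lemma on embedding up to homotopy (Lemma \ref{lem:embed}). Its proof, which
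we include, needs only general position.
\end{itemize}

The first observation also leads quickly to the other general theorem of
\cite{GT4}, which holds in all dimensions.

\begin{theorem}[Guilbault--Tinsley]\label{thm:AP}
An inward tame manifold with compact boundary has finitely many ends, and the
fundamental group at each of them is $\mathcal{AP}$-semistable.
\end{theorem}

Several of the ideas have earlier sources. Lemma \ref{lem:embed} is a relative
form of a theorem of Stallings \cite{St}, and the induction that proves it is
his; see also \cite{DR}. Lemma \ref{lem:tame} is the elementary homological
part of the duality between two kinds of tameness studied by Quinn \cite{Qu}
and by Hughes and Ranicki \cite{HR}. The plan of finishing the construction by
adding $3$-cells outside a neighborhood comes from \cite[\S8]{Gu} and
\cite{GT4}. Our correction on $2$-cells is the homotopy-theoretic counterpart
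of spherical alteration \cite{GT3}, and is modeled on the usual proof of the
universal property of Quillen's plus construction. Hopf's sequence was applied
to generalized plus constructions by Ye \cite{Ye} and by Su and Ye \cite{SY}.
Our contribution is to combine these ideas so that the handle theory becomes
unnecessary.

\begin{remark}
As in \cite{GT4}, manifolds are PL and have compact boundary. They need not be
orientable. The examples in \cite[\S6]{GT4}, which show that the
$\mathcal{SAP}$ condition does not follow from absolute inward tameness, are
neither used nor reproved here.
\end{remark}

\section{Definitions and background}\label{sec:background}

\subsection{Relatively perfect subgroups}

Let $K\leq J$ be normal subgroups of a group. One calls $K$
\emph{$J$-perfect} if $K\leq[J,J]$, and \emph{strongly $J$-perfect} if
$K=[K,J]$.

If $X$ is a connected CW complex and $Q$ is a quotient of $\pi_1(X)$, we write
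$\widehat X$ for the cover with deck group $Q$. Thus
$H_*(X;\Z Q)=H_*(\widehat X)$. A class is \emph{spherical} if it is in the
image of the Hurewicz map $\pi_2(X)=\pi_2(\widehat X)\to H_2(X;\Z Q)$.

\begin{lemma}\label{lem:spheres}
Let $X$ and $Q$ be as above.
\begin{enumerate}
\item Let $B\subseteq X$ be a connected subcomplex with
$\pi_1(B)\to\pi_1(X)$ onto. Denote the kernel by $K$, and let
$J=\ker(\pi_1(B)\to Q)$. Then there is an exact sequence
\[
\pi_2(X)\to H_2(X,B;\Z Q)\to K/[K,J]\to0.
\]
\item If a map $X\to X'$ of connected complexes induces a
$\pi_1$-isomorphism, every class in the kernel of
$H_2(X;\Z Q)\to H_2(X';\Z Q)$ is spherical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with the exact sequence $\pi_2(X)\to\pi_2(X,B)\to K\to1$. Since
$\pi_1(\widehat B)=J$, the relative Hurewicz theorem \cite[Theorem 4.37]{Ha}
identifies $H_2(\widehat X,\widehat B)$ with the quotient of $\pi_2(X,B)$ by
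the normal closure of the elements $(g\cdot x)x^{-1}$, $g\in J$. The boundary
map carries that subgroup onto $[K,J]$.

(2) By Hopf's theorem, the cokernel of $\pi_2(X)\to H_2(\widehat X)$ is
naturally $H_2(\pi_1(\widehat X))$. This group maps isomorphically to
$H_2(\pi_1(\widehat X'))$.
\end{proof}

\subsection{Augmented inverse sequences}

Two inverse sequences of groups are \emph{pro-isomorphic} if they have
subsequences $\{\Gamma_i\}$ and $\{G_i\}$ that can be interleaved,
\[
\Gamma_0\leftarrow G_0\leftarrow\Gamma_1\leftarrow G_1\leftarrow\cdots,
\]
so that any two consecutive arrows compose to a bonding map. A sequence is
\emph{stable} if it is pro-isomorphic to a sequence of isomorphisms. In a
stable sequence of surjections, all but finitely many bonds are isomorphisms.

Consider a sequence of surjections $\lambda_i:G_i\to G_{i-1}$ with kernels
$K_i$. A \emph{small augmentation} is a choice of subgroups
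$L_i\trianglelefteq G_i$ with $L_i\leq K_i$. The sequence has the
\emph{[strong] $\{L_i\}$-perfectness property} if every $K_i$ is [strongly]
$\lambda_i^{-1}(L_{i-1})$-perfect. An arbitrary inverse sequence is
\emph{$\mathcal{AP}$-semistable} if it is pro-isomorphic to a sequence of
finitely presented groups and surjections having the perfectness property for
some small augmentation. With the strong property instead, it is
\emph{$\mathcal{SAP}$-semistable}. The following observation is from
\cite[\S2]{GT4}.

\begin{lemma}\label{lem:sub}
Assume the strong $\{L_i\}$-perfectness property, and let $j>i$. Then
$K=\ker(G_j\to G_i)$ is strongly $J$-perfect, where
$J=\ker(G_j\to G_i/L_i)$. In particular, the property passes to subsequences.
\end{lemma}

\begin{proof}
The case $j=i+1$ is the hypothesis. For larger $j$, induction shows that
$[K,J]$ and $K$ have the same image under $\lambda_j$. Moreover $[K,J]$
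contains $[K_j,\lambda_j^{-1}(L_{j-1})]=\ker\lambda_j$. So $[K,J]=K$.
\end{proof}

\subsection{Ends and near pseudo-collars}

A \emph{clean neighborhood of infinity} in $M^n$ is a codimension $0$
submanifold $N\subseteq\Int M$, closed as a subset, with bicollared boundary and
relatively compact complement. We abbreviate this to \emph{neighborhood}. An
\emph{end structure} is a sequence of neighborhoods with
$N_{i+1}\subseteq\Int N_i$ and $\bigcap N_i=\varnothing$. When $M$ is 1-ended
the $N_i$ may be taken connected, and the \emph{fundamental group at infinity}
is the pro-isomorphism class of $\{\pi_1(N_i)\}$. Fundamental groups of
neighborhoods are always based along the tail of one fixed proper ray.

A connected neighborhood $N$ is a \emph{generalized $1$-neighborhood} if
$\partial N$ is connected and $\pi_1(\partial N)\to\pi_1(N)$ is an
isomorphism. If such an $N$ lies in the interior of a connected neighborhood
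$U$, then $\Int U-\Int N$ is a connected manifold with boundary $\partial N$,
and van Kampen's theorem gives
\begin{equation}\label{eq:vk}
\pi_1(\Int U-\Int N)\cong\pi_1(U).
\end{equation}
For $L\trianglelefteq\pi_1(N)$, a generalized $1$-neighborhood $N$ is a
\emph{(mod $L$)-homotopy collar} if $H_*(N,\partial N;\Z[\pi_1(N)/L])=0$. In
that case the relative chain complex is contractible, so homology and
cohomology vanish with coefficients in every $\Z[\pi_1(N)/L]$-module. A
\emph{near pseudo-collar structure} is an end structure $\{N_i\}$ with
surjective bonds on $\pi_1$, together with a small augmentation $\{L_i\}$, such
that each $N_i$ is a (mod $L_i$)-homotopy collar. Enlarging $L_i$ to $K_i$
recovers the formulation in the introduction.

The manifold $M$ is \emph{inward tame} if all its neighborhoods are finitely
dominated, and \emph{absolutely inward tame} if all have finite homotopy type.
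It suffices to check arbitrarily small neighborhoods, since larger ones are
obtained by adding finitely many cells. For a 1-ended inward tame $M$, the
invariant $\sigma_\infty(M)\in\varprojlim\widetilde K_0(\Z[\pi_1(N_i)])$ is, up
to sign, the sequence of Wall obstructions of the $N_i$. A finitely dominated
complex has finite homotopy type exactly when its Wall obstruction is zero
\cite{Wa}. Hence $\sigma_\infty(M)=0$ if and only if $M$ is absolutely inward
tame.

\subsection{Locally finite homology}

For a locally finite complex $N$ with a local coefficient system $E$, let
$H_*^{\lf}(N;E)$ be the homology of the complex $C_*^{\lf}(N;E)$ of possibly
infinite sums of cells of $N$ with coefficients in $E$. It is a proper homotopy
invariant. (When $E=\Z Q$, each coefficient is a finite sum of group elements,
so this is in general not the locally finite homology of the cover.) If $N'$ is
obtained from $N$ by adding finitely many cells, there is an exact sequence
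\begin{equation}\label{eq:les}
\cdots\to H_{k+1}(N',N;E)\to H_k^{\lf}(N;E)\to H_k^{\lf}(N';E)\to
H_k(N',N;E)\to\cdots,
\end{equation}
whose connecting map factors through the ordinary one.

For a neighborhood $N$, Poincar\'e duality reads
\begin{equation}\label{eq:pd}
H_k^{\lf}(N;E)\cong H^{n-k}(N,\partial N;E^w),
\end{equation}
where $E^w$ is $E$ twisted by the orientation character $w$. Suppose $w$
factors through a quotient $Q$ of $\pi_1(N)$, and put $\Lambda=\Z Q$. Then
\eqref{eq:pd} identifies the $\Lambda$-module $H_k^{\lf}(N;\Lambda)$ with the
cohomology in degree $n-k$ of $\Hom_\Lambda(C_*(N,\partial N;\Lambda),\Lambda)$.
As usual, left and right modules are exchanged by $g\mapsto w(g)g^{-1}$.

\begin{lemma}\label{lem:criterion}
Let $N$ be a generalized $1$-neighborhood, and let $L\trianglelefteq\pi_1(N)$
have trivial image in $\pi_1(M)$. Put $\Lambda=\Z[\pi_1(N)/L]$.
\begin{enumerate}
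\item If $N$ is a (mod $L$)-homotopy collar, then $H_*^{\lf}(N;E)=0$ for every
$\Lambda$-module $E$.
\item If $N$ has finite homotopy type and $H_*^{\lf}(N;\Lambda)=0$, then $N$ is
a (mod $L$)-homotopy collar.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w$ is trivial on $L$, the system $E^w$ is again a $\Lambda$-module, and
(1) follows from \eqref{eq:pd}. In (2), $C_*(N,\partial N;\Lambda)$ is chain
equivalent to a finitely generated free complex. The dual of that complex is
acyclic by \eqref{eq:pd}, hence contractible. Now dualize again.
\end{proof}

\section{Homological consequences of inward tameness}

This section is valid in all dimensions. Only its first lemma is needed for
Theorem \ref{thm:simple}.

\begin{lemma}\label{lem:tame}
Let $N$ be a finitely dominated neighborhood. For every sufficiently small
neighborhood $N'$, the map $H_*^{\lf}(N';E)\to H_*^{\lf}(N;E)$ is zero for all
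local systems $E$ on $N$.
\end{lemma}

\begin{proof}
Choose a homotopy $h_t:N\to N$ from the identity to a map with relatively
compact image. If $N'$ is small, $R=N-\Int N'$ contains $h_1(N)$ and every
$h_t(\partial N)$. The inclusion $(N,\partial N)\to(N,R)$ is then homotopic, as
a map of pairs, to a map into $R$. So the composite
\[
H^*(N',\partial N';E^w)\cong H^*(N,R;E^w)\to H^*(N,\partial N;E^w)
\]
is zero. By naturality of \eqref{eq:pd}, this is the map in the statement.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\{N_j\}$ is an end structure on an inward tame manifold and $E$ is a local
system on $N_0$, then $\{H_k(N_j;E)\}$ is stable for every $k$.
\end{lemma}

\begin{proof}
The complex $C_*^{\lf}(N_j;E)/C_*(N_j;E)$ does not depend on $j$. Writing
$H_k^\infty$ for its homology in degree $k+1$, we have compatible exact
sequences
\[
H_{k+1}^{\lf}(N_j;E)\to H_k^\infty\to H_k(N_j;E)\to H_k^{\lf}(N_j;E).
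\]
By Lemma \ref{lem:tame} we may pass to a subsequence in which the bonds on the
outer terms vanish. For $j\geq1$, the group $H_k^\infty$ then maps
isomorphically onto the image of $H_k(N_{j+1};E)\to H_k(N_j;E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
We apply Lemma \ref{lem:stable} three times. The first two applications recover
results of \cite{GT1}.

Choose the $N_j$ without compact components. Then $\{H_0(N_j;\Z)\}$ is a stable
sequence of finitely generated groups and surjections, so there are finitely
many ends. We may therefore assume that there is one end and that the $N_j$ are
connected. The groups $\Gamma_j=\pi_1(N_j)$ are finitely presented, by finite
domination.

For $j\geq i$, the group $H_0(N_j;\Z\Gamma_i)$ is free abelian on the cosets of
the image of $\Gamma_j$ in $\Gamma_i$. For fixed $i$ these groups form a stable
sequence of surjections, so the images are eventually constant. Pass to a
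subsequence in which $\Gamma_{j+2}$ and $\Gamma_{j+1}$ always have the same
image in $\Gamma_j$. For each of finitely many generators $x$ of
$\Gamma_{j+1}$, choose $y_x\in\Gamma_{j+1}$ that comes from $\Gamma_{j+2}$ and
has the same image in $\Gamma_j$ as $x$. Let $G_j$ be the quotient of
$\Gamma_{j+1}$ by the relations $x=y_x$. The maps
$\Gamma_j\leftarrow G_j\leftarrow\Gamma_{j+1}$ make $\{G_j\}$ a sequence of
finitely presented groups pro-isomorphic to $\{\Gamma_j\}$. Its bonds are onto,
because $\Gamma_{j+2}\to G_j$ is onto.

Finally, fix $i$ and put $J_j=\ker(G_j\to G_i)$ for $j>i$. The groups
$J_j/[J_j,J_j]=H_1(G_j;\Z G_i)$ form a sequence of surjections pro-isomorphic
to $\{H_1(N_j;\Z G_i)\}$. So its bonds are isomorphisms from some index
$m(i)>i$ on. This says that $\ker(G_l\to G_j)\leq[J_l,J_l]$ whenever
$l>j\geq m(i)$. Hence the subsequence with indices $0,m(0),m(m(0)),\dots$ has
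the perfectness property when augmented by the kernels of its bonds.
\end{proof}

\section{Shrinking and enlarging neighborhoods of infinity}

Let $W$ be a connected $n$-manifold with compact boundary $B$. We consider maps
$f:X\to W$ that are the identity on $B$, where $X$ is obtained from $B$ by
attaching finitely many cells. Call $f$ and $f':X'\to W$ \emph{equivalent} if
there is a homotopy equivalence $h:X\to X'$ rel $B$ with $f'h\simeq f$ rel $B$.

We use two standard facts. First, a space obtained from a compact polyhedron
$A$ by attaching finitely many cells of dimension $\leq p$ is homotopy
equivalent rel $A$ to a compact polyhedron $X$ with $\dim(X-A)\leq p$. This
follows from simplicial approximation; see \cite[\S2.C]{Ha}.

The second is general position \cite[Chapter 5]{RS}, \cite[Chapter 6]{Ze}. Let
$B\subseteq A\subseteq X$ be compact polyhedra with $\dim(X-B)\leq k<n$ and
$\dim(X-A)\leq p$, and suppose that $f|A$ is a PL embedding. Then $f$ is
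homotopic rel $A$ to a PL map that takes $X-B$ into $\Int W$ and has singular
set of dimension $\leq p+k-n$. The \emph{singular set} is the closure of
$\{x\mid f^{-1}f(x)\neq\{x\}\}$.

\begin{lemma}[after Stallings]\label{lem:embed}
Suppose the cells of $X-B$ have dimension $\leq k\leq n-3$, and $f:X\to W$ is
$(2k-n+1)$-connected. Then $f$ is equivalent to the inclusion of a compact
polyhedron $A\subseteq W$ with $\dim(A-B)\leq k$.
\end{lemma}

\begin{proof}
We may assume that $X$ is a polyhedron with $\dim(X-B)\leq k$, and that $f$ is
PL with singular set $S$ of dimension $d\leq2k-n$. If $S$ is empty we are done.
Otherwise it suffices to find an equivalent map of the same kind with smaller
$d$.

The image $A=f(X)$ is the adjunction space $X\cup_Sf(S)$. Let $X_1$ be the
union of $X$ with the mapping cylinder of $S\to f(S)$. Collapsing the cylinder
gives a homotopy equivalence $q:X_1\to A$ extending $f$. The cells of $X_1-X$
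have dimension $\leq d+1$, and $f$ is $(d+1)$-connected. So there is a cellular
retraction $r:X_1\to X$, with a homotopy in $W$ from $q$ to $fr$ rel $X$.

Let $X_2$ be the mapping cylinder of $r$, with each segment $\{x\}\times[0,1]$,
$x\in X$, collapsed to a point. It deformation retracts to $X$, and is obtained
from $X_1$ by attaching cells of dimension $\leq d+2$. The homotopy extends $q$
to a map $X_2\to W$. Put $X'=A\cup_qX_2$. Since $q$ is a homotopy equivalence,
so is $X_2\to X'$. Hence the induced map $f':X'\to W$ is equivalent to $f$.

Now $f'$ embeds $A$, and the cells of $X'-A$ have dimension $\leq d+2\leq k$.
Make $X'$ a polyhedron and put $f'$ in general position, both rel $A$. The new
singular set has dimension at most $(d+2)+k-n\leq d-1$.
\end{proof}

Suppose the polyhedron $A$ so obtained is connected. Let $T$ be a regular
neighborhood of $A$ in $W$, let $B'$ be its frontier, and put
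$W'=\overline{W-T}$. Then $T-A$ deformation retracts to $B'$, and $W-A$ to
$W'$. Paths and $2$-disks can be pushed off $B$ along a collar, and off $A-B$
by general position. Thus $B'$ and $W'$ are connected, and inclusions induce
\begin{equation}\label{eq:pi1}
\pi_1(B')\cong\pi_1(T),\qquad\pi_1(W')\cong\pi_1(W).
\end{equation}

For the rest of the paper, $M^n$ is 1-ended and $n\geq6$.

\begin{lemma}[Shrinking]\label{lem:shrink}
A connected neighborhood $U$ of finite homotopy type contains a generalized
$1$-neighborhood $N$ such that $\pi_1(N)\to\pi_1(U)$ is an isomorphism, and
$C_*(N,\partial N;\Z[\pi_1(N)])$ is chain equivalent to a finitely generated
free complex concentrated in degrees $\geq n-2$.
\end{lemma}

\begin{proof}
Put $B=\partial U$. Using a mapping cylinder, choose a finite CW pair $(Y,B)$
and a homotopy equivalence $Y\to U$ rel $B$. Let $X$ be the union of $B$ and
the $(n-3)$-skeleton of $Y$. The map $X\to U$ is $(n-3)$-connected, so Lemma
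\ref{lem:embed} applies with $k=n-3$. The resulting regular neighborhood $T$
satisfies $(U,T)\simeq(Y,X)$, and in particular $\pi_1(T)\cong\pi_1(U)$. Let
$N=\overline{U-T}$. The assertions about fundamental groups follow from
\eqref{eq:pi1}. By excision, the chain complex of $(N,\partial N)$ is
equivalent to that of $(U,T)$, hence to that of $(Y,X)$.
\end{proof}

\begin{lemma}[Enlarging]\label{lem:enlarge}
Let $N$ be a generalized $1$-neighborhood in the interior of a connected
neighborhood $U$. Let $Y$ be obtained from $B=\partial N$ by attaching finitely
many $2$- and $3$-cells, and let $f:Y\to W=\Int U-\Int N$ be the identity on
$B$. If there are $3$-cells, assume that $\pi_1(N)\to\pi_1(U)$ is onto. Then
$f$ is equivalent to the inclusion of a compact $T\subseteq W$ such that
$N\cup T$ is a generalized $1$-neighborhood and
$\pi_1(Y)\cong\pi_1(T)\cong\pi_1(N\cup T)$.
\end{lemma}

\begin{proof}
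Since $n\geq6$, Lemma \ref{lem:embed} requires nothing of $f$ when $k=2$, and
at most $1$-connectedness when $k=3$. The latter holds by \eqref{eq:vk}. Let
$T$ be the resulting regular neighborhood. Then $\partial(N\cup T)=B'$, and
$\pi_1(B')\cong\pi_1(T)\cong\pi_1(N\cup T)$ by \eqref{eq:pi1} and van Kampen's
theorem.
\end{proof}

\section{The characterization of nearly pseudo-collarable ends}

We now prove \cite[Theorem 5.1]{GT4}, together with the refinement recorded in
the remark that follows its proof there. Conditions (1) and (3) together amount
to absolute inward tameness, so this contains Theorem \ref{thm:simple}.

\begin{theorem}[Guilbault--Tinsley, complete version]\label{thm:main}
Let $M^n$ be a 1-ended manifold with compact boundary, $n\geq6$. Then $M^n$ has
a near pseudo-collar structure if and only if
\begin{enumerate}
\item it is inward tame,
\item its fundamental group at infinity is $\mathcal{SAP}$-semistable, and
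\item $\sigma_\infty(M^n)=0$.
\end{enumerate}
Moreover, given any augmented sequence $\{G_i\},\{L_i\}$ that exhibits
\textup{(2)}, the structure can be chosen to realize one of its subsequences.
\end{theorem}

\subsection{Necessity of the conditions}

Let $\{N_i\},\{L_i\}$ be a near pseudo-collar structure, and fix $i\geq1$. The
groups $G_j=\pi_1(N_j)=\pi_1(\partial N_j)$ are finitely presented.

For (1) and (3) we argue as in \cite{GT4}. Attach finitely many $2$-cells to
$\partial N_i$ to kill $K_i=\ker(G_i\to G_{i-1})$. By \eqref{eq:vk} they can be
mapped into $\Int N_{i-1}-\Int N_i$. Lemma \ref{lem:enlarge} gives a
neighborhood $N_i\cup T\subseteq N_{i-1}$ with
$\pi_1(T)=\pi_1(N_i\cup T)=G_{i-1}$. Since $L_i\leq K_i$,
\[
H_*(N_i\cup T,T;\Z G_{i-1})=H_*(N_i,\partial N_i;\Z G_{i-1})=0.
\]
So $N_i\cup T$ is homotopy equivalent to the compact manifold $T$. These
neighborhoods are arbitrarily small, and $M$ is absolutely inward tame.

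For (2), let $\Lambda=\Z[G_i/L_i]$. It is also a $\Z[G_{i+1}/L_{i+1}]$-module,
so Lemma \ref{lem:criterion}(1) gives
$H_*^{\lf}(N_i;\Lambda)=0=H_*^{\lf}(N_{i+1};\Lambda)$. By \eqref{eq:les},
$H_2(N_i,N_{i+1};\Lambda)=0$. Lemma \ref{lem:spheres}(1) now shows that
$K_{i+1}$ is strongly $\lambda_{i+1}^{-1}(L_i)$-perfect.\qed

\subsection{Construction of one collar}

The next proposition is the main step of the converse.

\begin{proposition}\label{prop:key}
Let $M$ be absolutely inward tame, with an end structure $\{N_j\}$ of
generalized $1$-neighborhoods. Suppose that the groups $G_j=\pi_1(N_j)$ form a
sequence of surjections with the strong $\{L_j\}$-perfectness property for a
small augmentation. Then for every $i\geq1$ there are an index $j>i$ and
neighborhoods $N\subseteq N_j$ and $N'$ such that
\begin{enumerate}
\item $\pi_1(N)\to\pi_1(N_j)=G_j$ is an isomorphism,
\item $N\subseteq N'\subseteq\Int N_{i-1}$, and these inclusions induce the
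bonds $G_j\to G_i\to G_{i-1}$ under an identification $\pi_1(N')=G_i$, and
\item $N'$ is a (mod $L_i$)-homotopy collar.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Q=G_i/L_i$ and $\Lambda=\Z Q$. Homology has coefficients in $\Lambda$
unless others are shown. Since $L_i\leq K_i$, the bond $G_i\to G_{i-1}$ factors
through $Q$, and so does the orientation character.

By Lemma \ref{lem:tame}, choose $j>i$ so that
$H_*^{\lf}(N_j)\to H_*^{\lf}(N_i)$ is zero. Let $N\subseteq N_j$ be given by
Lemma \ref{lem:shrink}, and set
\[
B=\partial N\quad\subseteq\quad R=\Int N_i-\Int N\quad\subseteq\quad
W=\Int N_{i-1}-\Int N.
\]
By \eqref{eq:vk}, these inclusions induce $G_j\to G_i\to G_{i-1}$.\medskip

\noindent\textbf{Step 1.} \emph{$H_k^{\lf}(N)=0$ for $k\neq2$, and
$P=H_2^{\lf}(N)$ is finitely generated and stably free.}\smallskip

For large $l$, the map $H_*^{\lf}(N_l)\to H_*^{\lf}(N)$ is zero and the pair
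$(N,N_l)$ is $1$-connected. So \eqref{eq:les} gives $H_k^{\lf}(N)=0$ for
$k\leq1$. By duality and the choice of $N$, the groups $H_*^{\lf}(N)$ are the
homology of a finitely generated free $\Lambda$-complex
$D_2\to D_1\to\cdots\to D_{-t}$ with no terms above degree $2$. Thus
$0\to P\to D_2\to\cdots\to D_{-t}\to0$ is exact. It splits, starting from the
right, and the assertion follows.\medskip

\noindent\textbf{Step 2.} \emph{Attaching the $2$-cells.}\smallskip

Choose loops $\gamma_1,\dots,\gamma_s$ in $B$ that normally generate
$\ker(G_j\to G_i)$. Include enough trivial loops that $P\oplus\Lambda^s$ is
free. Attach $2$-cells $e_1,\dots,e_s$ to $B$ along these loops to get a
complex $X$ with $\pi_1(X)=G_i$. By \eqref{eq:les}, the complex $N\cup_BX$ has
locally finite homology only in degree $2$, and
\begin{equation}\label{eq:F}
0\to P\to F\to H_2(X,B)=\Lambda^s\to0
\end{equation}
is exact, where $F=H_2^{\lf}(N\cup_BX)$. In particular $F$ is finitely
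generated and free. By Lemmas \ref{lem:sub} and \ref{lem:spheres}(1), there are
$\sigma_1,\dots,\sigma_s\in\pi_2(X)$ mapping to the basis $e_1,\dots,e_s$ of
$H_2(X,B)$. This is the only use of strong perfectness.\medskip

\noindent\textbf{Step 3.} \emph{There is a map $f:X\to W$, equal to the
identity on $B$, with $f_*\sigma_a=0$ for every $a$.}\smallskip

The $\gamma_a$ contract in $R$, so the inclusion of $B$ extends to a map
$f_0:X\to R\subseteq W$. It induces an isomorphism $\pi_1(X)\to\pi_1(R)$. Any
extension $f:X\to W$ induces the bond $G_i\to G_{i-1}$, which kills $L_i$. It
therefore lifts to a based map $\widehat f:\widehat X\to\widetilde W$ from the
$Q$-cover to the universal cover. On $\pi_2$, the map $f_*$ factors as
\[
\pi_2(X)\to H_2(X)\xrightarrow{\ \widehat f_*\ }
H_2(\widetilde W;\Z)=\pi_2(W),
\]
and $\widehat f_*$ is $\Lambda$-linear. Form $f$ from $f_0$ by pinching off a
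sphere in the interior of each $e_a$ and mapping it by an element
$\alpha_a\in\pi_2(W)$. If $y\in H_2(X)$ has image $\sum c_ae_a$ in $H_2(X,B)$,
then
\[
\widehat f_*(y)=(\widehat f_0)_*(y)+\sum c_a\alpha_a.
\]
The choice $\alpha_a=-(f_0)_*\sigma_a$ gives the required map.\medskip

\noindent\textbf{Step 4.} \emph{The natural map
$\varphi:\pi_2(X)\to H_2(X)\to F$ carries $\ker f_*$ onto $F$.}\smallskip

The image $\varphi(\ker f_*)$ is a $\Lambda$-submodule of $F$, and by Step 3 it
maps onto $H_2(X,B)$. In view of \eqref{eq:F}, we need only show that it
contains $P$.

Let $x\in P$. By the choice of $j$, it dies in $H_2^{\lf}(N_i)$. So by
\eqref{eq:les} it lies in the image of the connecting map
\[
H_3(N_i,N)\cong H_3(R,B)\to H_2(B)\to H_2^{\lf}(N).
\]
That is, $x$ comes from a class $z\in H_2(B)$ that dies in $H_2(R)$. By Lemma
\ref{lem:spheres}(2), applied to $f_0:X\to R$, the image of $z$ in $H_2(X)$ is
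represented by some $\tau\in\pi_2(X)$. Then $\varphi(\tau)=x$. Also
$f_*\tau=\widehat f_*(z)=0$, because the restriction of $\widehat f$ to
$\widehat B$ factors through the inclusion $\widehat B\subseteq\widehat R$.
\medskip

\noindent\textbf{Step 5.} \emph{Attaching the $3$-cells and embedding.}
\smallskip

Choose $\tau_1,\dots,\tau_m\in\ker f_*$ that map to a basis of $F$. Attach
$3$-cells to $X$ along them to get a complex $Y$. Then $\pi_1(Y)=G_i$, and $f$
extends to a map $Y\to W$. The connecting map $H_3(Y,X)\to F$ is an
isomorphism, so \eqref{eq:les} gives $H_*^{\lf}(N\cup_BY)=0$.

Since $G_j\to G_{i-1}$ is onto, Lemma \ref{lem:enlarge} provides a generalized
$1$-neighborhood $N'=N\cup T$ satisfying (2), with $T\simeq Y$ rel $B$. This
equivalence extends by the identity of $N$ to a proper homotopy equivalence, so
$H_*^{\lf}(N')=0$. By absolute inward tameness $N'$ has finite homotopy type,
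and (3) follows from Lemma \ref{lem:criterion}(2).
\end{proof}

\subsection{Sufficiency of the conditions}

Assume conditions (1)--(3) of Theorem \ref{thm:main}, and let $\{G_i\},\{L_i\}$
exhibit (2). Lemma \ref{lem:shrink} provides an end structure $\{U_i\}$ of
generalized $1$-neighborhoods. Passing to subsequences, as Lemma \ref{lem:sub}
permits, we obtain an interleaving
\[
\pi_1(U_0)\leftarrow G_0\leftarrow\pi_1(U_1)\leftarrow G_1\leftarrow\cdots.
\]
The map $\pi_1(U_{i+1})\to G_i$ is onto, because $G_{i+1}\to G_i$ is. Both
groups are finitely presented, so its kernel is normally generated by finitely
many loops in $\partial U_{i+1}$. These contract in $\Int U_i-\Int U_{i+1}$ by
\eqref{eq:vk}. Attach $2$-cells along them and apply Lemma \ref{lem:enlarge}.
The result is a generalized $1$-neighborhood $N_i$ with
$U_{i+1}\subseteq N_i\subseteq\Int U_i$ and $\pi_1(N_i)=G_i$. The first
inclusion induces the given map by construction. So does the second, as one
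sees by composing with the surjection $\pi_1(U_{i+1})\to G_i$. Thus $\{N_i\}$
realizes the sequence $\{G_i\}$, and Proposition \ref{prop:key} applies.

Apply it with $i=i_0=1$ to obtain $N\subseteq N_0'$. Choose $i_1$ so large that
$N_{i_1-1}\subseteq\Int N$, and apply it with $i=i_1$ to obtain $N_1'$.
Continuing in this way gives an end structure $\{N_m'\}$ in which $N_m'$ is a
(mod $L_{i_m}$)-homotopy collar. By parts (1) and (2) of the proposition, its
fundamental groups and bonds form the subsequence $\{G_{i_m}\}$. These bonds
are onto and the augmentation $\{L_{i_m}\}$ is small, so this is the desired
near pseudo-collar structure.\qed

\begin{remark}
Neither direction of the proof changes the augmentation, apart from passage to
a subsequence. When every $L_i$ is trivial, strong perfectness means that the
kernels are perfect, and a (mod $L_i$)-homotopy collar deformation retracts to
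its boundary. So the argument also proves the characterization of
pseudo-collarable manifolds in \cite{GT2}.
\end{remark}

\end{document}
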